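\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Bell violation with momentum-entangled atoms at any mode occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliding condensates scatter atom pairs whose momenta can violate a Bell inequality. The standard test is insensitive to detection efficiency, but it requires a mode occupancy $\bar n\lesssim0.26$, that is, a pair correlation $g^{(2)}>3+2\sqrt2$. We show theoretically that higher-order coincidences remove this restriction. For every $g^{(2)}>2$, passive interferometers and inefficient atom counters, acting separately in the two arms, bring the CHSH parameter arbitrarily close to $2\sqrt2$. No ancillary source or local oscillator is needed. The threshold is optimal and coincides with the Cauchy--Schwarz bound. We also bound the number of atoms that must be detected. The general construction is far beyond present count rates, but four-atom coincidences already extend the violation to $\bar n\approx0.48$.
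\end{abstract}

\maketitle

\section{Introduction}

A Bell inequality limits the correlations that a local hidden variable (LHV) theory can produce between separated systems \cite{Bell,CHSH}. Rarity and Tapster violated one with the momenta of photons \cite{RT}, and Lewis-Swan and Kheruntsyan adapted their interferometer to atoms scattered from colliding condensates \cite{LSK}. Athreya \emph{et al.} observed Bell correlations in this system with $^4$He$^*$ atoms, obtaining a witness value $\mathcal C=1.752\pm0.085>\sqrt2$ \cite{A25}. With independent phase settings they later measured a Clauser--Horne--Shimony--Holt (CHSH) parameter $S=2.52\pm0.17$ \cite{A26}.

These experiments used mode occupancies of $\bar n\approx0.035$ and $0.02$. A dim source is required because atoms from different pairs produce accidental coincidences. The amplitude of the two-atom fringe is
\begin{equation}
A=\frac{1+\bar n}{1+3\bar n}=\frac{g-1}{g+1},
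\label{eq:A}
\end{equation}
where $g\equiv g^{(2)}(0)=2+1/\bar n$ is the back-to-back correlation. Both tests need $A>1/\sqrt2$, which means $g>3+2\sqrt2\approx5.83$ or $\bar n\lesssim0.26$ \cite{RW,LSK,Wasak,Shin,A25}. Yet the pairs violate the Cauchy--Schwarz inequality for all $g>2$ \cite{RW,CS}.

Several approaches reach into this gap, at a price. Tests based on particle numbers or normalised intensities tolerate higher gain \cite{RMD,Zuk}, but they rely on efficient detection. Every entangled two-mode Gaussian state can be distilled by general local operations \cite{Giedke}. Linear-optical versions of such operations assume one pair per source \cite{Pan}, or use single-particle ancillas or particle addition \cite{KLM,F10}. Particle subtraction needs neither and can increase entanglement \cite{ZvL}, but it cannot undo loss \cite{FGS}.

We close the gap using only the scattered atoms, passive interferometers and inefficient detectors. We prove that a Bell violation is then possible if and only if $g>2$, and that throughout this range it can be made arbitrarily close to maximal. The main new ingredient is that local subtraction can turn a two-mode squeezed vacuum of any brightness into a number state. The work is analytical, and we report no experiment or simulation.

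\section{Method}

We consider independent, identical pairs of modes $(a_i,b_i)$ in the scattering halos, with $a_i$ in the left arm $L$ and $b_i$ in the right arm $R$. Each pair is in a zero-mean Gaussian state whose nonzero normally ordered second moments are
\begin{equation}
\av{a^\dagger a}=n_a,\quad \av{b^\dagger b}=n_b,\quad \av{ab}=\av{a^\dagger b^\dagger}=w>0 .
\end{equation}
Then $g=1+w^2/(n_an_b)$, and we define $\mu=(g-1)^{-1/2}$. The halo model of Refs.~\cite{LSK,A25} is the pure case,
\begin{equation}
\ket\Psi=\bigotimes_i\sqrt{1-\mu^2}\sum_{n\ge0}\mu^n\ket n_{a_i}\ket n_{b_i},
\label{eq:Psi}
\end{equation}
with $\bar n=\mu^2/(1-\mu^2)$.

For $g>2$ it suffices to treat this case. Every state obeys $w^2\le n_a(n_b+1)$ and $w^2\le n_b(n_a+1)$, so $\bar n\equiv1/(g-2)$ is at least $\max(n_a,n_b)$. The source is therefore Eq.~\eqref{eq:Psi} followed by transmissions $n_a/\bar n$ and $n_b/\bar n$. Uniform loss commutes with passive optics and can be counted as detector inefficiency.

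Each arm contains a fixed passive interferometer with empty auxiliary inputs. Any finite list of linear combinations of the $a_i$ can be sent to distinct output ports, up to a common small amplitude $\tau$. This is because any contraction is a block of a unitary, which factors into two-mode couplers and phase shifts \cite{Reck}. For atoms the couplers are mode-selective Bragg pulses, which we take to be ideal. We also neglect dark counts.

Two ports in $L$ carry the \emph{signal} modes $x_0,x_1$, and two in $R$ carry $y_0,y_1$. They enter the Rarity--Tapster analyser with phases $\phi_L$ and $\phi_R$. The other monitored ports are \emph{heralds}. Let $h_L(a)$ and $h_R(b)$ be the products of the linear forms sent to the heralds, and let $h=h_Lh_R$. We replace the pair correlation of Ref.~\cite{A25} by
\begin{equation}
P_{kk'}=\Big\langle\hat n_k\,\hat n_{k'}\prod_{r\in\text{heralds}}\hat n_r\Big\rangle ,
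\label{eq:P}
\end{equation}
where $k,k'=\pm$ label the analyser outputs in $L$ and $R$. The number $N$ of factors is the \emph{order} of the coincidence. As usual,
\begin{equation}
E(\phi_L,\phi_R)=\frac{P_{++}+P_{--}-P_{+-}-P_{-+}}{P_{++}+P_{--}+P_{+-}+P_{-+}} .
\end{equation}
A detection efficiency $\eta$ multiplies each $P_{kk'}$ by $\eta^N$ and leaves $E$ unchanged.

The CHSH combination of four values of $E$ obeys $S\le2$ in every LHV theory whose total coincidence rate in an arm, at fixed hidden variable, is independent of the setting \cite{RW}. This is the usual fair-sampling assumption. The equal-phase witness of Ref.~\cite{A25} is
\begin{equation}
\mathcal C=|E(0,0)-E(\pi/2,\pi/2)|\le\sqrt2 .
\end{equation}

After normalisation, the $P_{kk'}$ are the Born probabilities of a two-qubit state $\rho$, defined by $\Tr\rho=1$ and
\begin{equation}
\bra{ij}\rho\ket{kl}\propto\av{h^\dagger x_k^\dagger y_l^\dagger\,x_iy_j\,h}.
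\label{eq:rho}
\end{equation}
The same definition applies with $d$ signal modes per arm. Our target is $\ket{B_d}=d^{-1/2}\sum_i\ket{ii}$. For $d=2$ it gives $E=-\cos(\phi_L+\phi_R)$ \cite{A25}.

\section{Results and Discussion}

Our main result determines exactly which sources can violate the inequality.

\emph{If $g>2$, then for every $d\ge2$ and $\epsilon>0$ there are finite local interferometers, acting on finitely many mode pairs, for which}
\begin{equation}
\bra{B_d}\rho\ket{B_d}\ge1-\epsilon .
\label{eq:main}
\end{equation}
\emph{For $d=2$ they give, at every efficiency $\eta>0$,}
\begin{equation}
S\ge2\sqrt2\,(1-2\epsilon),\qquad \mathcal C\ge2\,(1-2\epsilon).
\label{eq:SC}
\end{equation}
\emph{If $g\le2$, then $S\le2$ and $\mathcal C\le1$ for all interferometers and all orders.}

Equation~\eqref{eq:SC} follows from Eq.~\eqref{eq:main} because $\ket{B_2}$ is an extremal eigenvector of the operators for $S$ and $\mathcal C$, whose norms are $2\sqrt2$ and $2$. Every halo state \eqref{eq:Psi} has $g>2$, so no limit on $\bar n$ remains. In comparison, pair coincidences give $S=2\sqrt2A$, which falls to $2\sqrt2/3$ for a bright halo.

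The proof is in Secs.~I--IV of the supplementary material. It must overcome two obstacles. An inefficient detector cannot certify that a mode is empty, so unwanted pairs cannot be vetoed. In addition, $h_L$ and $h_R$ are products of linear forms, whereas the filters used in distillation generally do not factor.

The first obstacle is removed by the formal identity
\begin{equation}
e^{\kappa a^2/2}e^{-\kappa b^2/2}\ket\Psi\propto
\exp\!\left[\frac{\kappa(b^{\dagger2}-a^{\dagger2})+2a^\dagger b^\dagger/\mu}{2(\kappa^2+\mu^{-2})}\right]\ket{0,0}
\label{eq:cool}
\end{equation}
for one mode pair. Its right side tends to the vacuum as $\kappa\to\infty$. Neither exponential alone gives a normalisable state at large $\kappa$. However, if the two are applied alternately in small steps, every intermediate state is normalisable and every step is a convergent power series. Since $a$ and $b$ commute, the truncated steps combine into one polynomial in $a$ times one in $b$. A further polynomial in $a$ then approximates any number state $\ket{n,0}$.

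These number states remove the second obstacle, because they let a product of linear forms act as any homogeneous polynomial. The construction adapts the catalysis of photon addition in Refs.~\cite{Kopylov,Aralov}. We use it to apply a filter found by the twirling argument of Ref.~\cite{HH}. One more mode pair supplies the phase reference, in the spirit of Ref.~\cite{JY}. Displaced subtractions were already known to prepare single-mode states from a squeezed input \cite{FGC}. Here each arm on its own is thermal, and the preparation depends on the heralds in both arms.

Fair sampling can also be dropped. With weak herald taps, the signal modes themselves approach the state $\ket{B_d}$ with one atom per arm. The heralds can be read before the settings are chosen, as in tests of hidden nonlocality \cite{Popescu}. Combining this with Massar's loss-tolerant test \cite{Massar} gives the following (Sec.~V).

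\emph{For every $g>2$ and $\eta>0$, local passive interferometers and click detectors allow a heralded Bell violation in which no heralded run is discarded.}

A bright source necessarily requires a high order. In Sec.~VI we prove that, for $g>2$,
\begin{equation}
S\le2\sqrt2-(2\sqrt2-2)\mu^N,\qquad \mathcal C\le2-\mu^N .
\label{eq:bound}
\end{equation}
Since $\ln(1/\mu)\le1/(2\bar n)$, reaching $S\ge2\sqrt2-\epsilon$ requires
\begin{equation}
N\ge2\bar n\ln\frac{2\sqrt2-2}{\epsilon}.
\label{eq:N}
\end{equation}
For example, the value $S=2.52$ of Ref.~\cite{A26} needs $N>1.9\,\bar n$. The bound holds even if the heralds mix the two arms with each other and with a coherent reference. In that wider class it is tight: for $\bar n\ge1$ and $\epsilon\le1/2$, the least sufficient order is $\Theta(\bar n\ln(1/\epsilon))$. For strictly local heralds we prove only that a finite order suffices.

A useful improvement appears already at fourth order, with the same four modes as in Ref.~\cite{A25}. In this variant each outcome is a two-atom coincidence within one arm, which projects onto a superposition of $\ket{2,0}$ and $\ket{0,2}$. Section~VII gives
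\begin{equation}
S_4=\frac{2\sqrt{1+(1+4\mu^2)^2}}{1+4\mu^2+2\mu^4},
\label{eq:S4}
\end{equation}
again independent of $\eta$. At the occupancy where the pair test fails, $S_4\approx2.18$. Table~\ref{tab} compares the thresholds.

\begin{table}[h]
\caption{Conditions for an efficiency-independent CHSH violation under fair sampling. Decimal values are rounded.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Coincidences & Correlation & Occupancy\\ \hline
Two atoms \cite{RW,LSK,A25} & $g>5.83$ & $\bar n<0.261$\\
Four atoms, Eq.~\eqref{eq:S4} & $g>4.10$ & $\bar n<0.477$\\
Unrestricted order (optimal) & $g>2$ & any $\bar n$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have shown that the limit $\bar n\lesssim0.26$ is a consequence of recording only two-atom coincidences. With local passive optics and inefficient counters, a Gaussian pair source can violate the CHSH inequality exactly when it violates the Cauchy--Schwarz inequality, and it can then do so almost maximally. The argument applies equally to down-converted light and to thermally seeded pair sources.

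The general construction is an existence proof. Its coincidence rate is extremely small, and it is not a substitute for lowering the gain where that is possible. The four-atom test is the natural first experiment. It remains open whether strictly local heralds can attain the scaling of Eq.~\eqref{eq:N}.

\clearpage
\onecolumngrid
\begin{center}
{\large Supplementary material for}\\[2pt]
{\large\bf Bell violation with momentum-entangled atoms at any mode occupancy}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Number states from local subtraction}

In Secs.~I--V we fix $0<\mu<1$. We work with vectors for which all the norms $\|(\hat n+1)^k\psi\|$ are finite, where $\hat n$ is the total atom number. Convergence means convergence in each of these norms. Polynomials in creation and annihilation operators are then continuous, and so are tensor products.

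For now we allow the herald factors to be \emph{affine}, that is, a linear form in the modes of one arm plus a constant. The constants are removed in Sec.~IV. Call a vector \emph{reachable} if it lies in the closure of the vectors $h_Lh_R\ket\Psi$, where $h_L$ and $h_R$ are products of such factors. The set of reachable vectors is closed. By continuity it is preserved by tensor products and by applying a further affine factor. A polynomial in a single mode factors over $\mathbb C$, so applying it also preserves reachability.

We show that, for one pair $(a,b)$, every $\ket{n,0}$ and $\ket{0,n}$ is reachable.

For a complex symmetric $2\times2$ matrix $Q$ with $\|Q\|<1$, let
\begin{equation}
\Gamma(Q)=\exp\left[\tfrac12\left(Q_{11}a^{\dagger2}+2Q_{12}a^\dagger b^\dagger+Q_{22}b^{\dagger2}\right)\right]\ket{0,0}.
\end{equation}
A unitary change of modes makes $Q$ diagonal, with its singular values $q_1,q_2$ as entries. The squared norm of the $2j$-atom component is thus the coefficient of $z^j$ in $\prod_i(1-zq_i^2)^{-1/2}$, which is at most $\|Q\|^{2j}$. Each component is polynomial in $Q$, so $\Gamma$ is holomorphic on $\|Q\|<1$ in each of our norms. Also,
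\begin{equation}
a\,\Gamma=(Q_{11}a^\dagger+Q_{12}b^\dagger)\Gamma,\qquad
a^2\Gamma=\left[Q_{11}+(Q_{11}a^\dagger+Q_{12}b^\dagger)^2\right]\Gamma .
\label{S:a}
\end{equation}

Suppose $Q=M^{-1}$, where $M$ has smallest singular value $s>1$. For complex $|t|<s-1$ put
\begin{equation}
Q(t)=[M-t\,\mathrm{diag}(1,0)]^{-1},\qquad \psi(t)=(1-tQ_{11})^{-1/2}\,\Gamma(Q(t)).
\end{equation}
On this disc $\|Q(t)\|<1$ and $|tQ_{11}|<1$, so $\psi$ is holomorphic. We have $\dot Q_{ij}(t)=Q_{i1}(t)Q_{1j}(t)$ and $Q_{11}(t)=Q_{11}/(1-tQ_{11})$. Together with Eq.~\eqref{S:a} these give $\dot\psi=\tfrac12a^2\psi$. Taylor's theorem then yields the convergent expansion
\begin{equation}
\psi(t)=\sum_{k\ge0}\frac{(ta^2/2)^k}{k!}\,\Gamma(Q),\qquad |t|<s-1 .
\end{equation}
If $\Gamma(Q)$ is reachable, so are the partial sums, and hence so is $\Gamma(Q(t))$. The same holds with $b$ in place of $a$. \emph{We may therefore change either diagonal entry of $M$ by less than $s-1$ without losing reachability.}

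Now consider
\begin{equation}
M(\kappa,\kappa')=\begin{pmatrix}-\kappa&1/\mu\\1/\mu&\kappa'\end{pmatrix},\qquad \delta=\frac{1/\mu-1}{3}>0 .
\end{equation}
The source corresponds to $M(0,0)$. For real $\kappa$ we have $M(\kappa,\kappa)^2=(\kappa^2+\mu^{-2})I$, so $s-1\ge3\delta$ for this matrix. It follows that $s-1\ge2\delta$ for $M(\kappa+\delta,\kappa)$. Both steps
\begin{equation}
M(\kappa,\kappa)\to M(\kappa+\delta,\kappa)\to M(\kappa+\delta,\kappa+\delta)
\end{equation}
are thus allowed. By induction, $\Gamma_\kappa=\Gamma(M(\kappa,\kappa)^{-1})$ is reachable for $\kappa=\delta,2\delta,\dots$. This is the right side of Eq.~\eqref{eq:cool}, and $\Gamma_\kappa\to\ket{0,0}$ as $\kappa\to\infty$.

Put $Z=a^\dagger-b^\dagger/(\mu\kappa)$. From $[a,Z]=1$ and Eq.~\eqref{S:a},
\begin{equation}
a\,Z^j\Gamma_\kappa=jZ^{j-1}\Gamma_\kappa-\frac{\kappa}{\kappa^2+\mu^{-2}}\,Z^{j+1}\Gamma_\kappa .
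\end{equation}
The last coefficient is nonzero, so by induction $Z^n\Gamma_\kappa=p_n(a)\Gamma_\kappa$ for a polynomial $p_n$. Hence $Z^n\Gamma_\kappa$ is reachable, and so is its limit $\sqrt{n!}\,\ket{n,0}$ as $\kappa\to\infty$. Exchanging $a$ and $b$ gives $\ket{0,n}$.

\section{Arbitrary local filters}

Let $\psi$ be reachable, and let $H$ be a homogeneous polynomial of degree $q\ge1$ in its $L$ modes. By the polarisation identity, $q$th powers of linear forms span all such polynomials. Absorbing the coefficients, we can write $H=\sum_{k=1}^J\ell_k^q$. This is the Waring decomposition, used for photon addition in Ref.~\cite{Aralov}.

Adjoin a pair $(c,c')$ in the reachable state $\ket{q(J-1),0}$, with $c$ in $L$. Each operator $c^q+t\ell_k^q$ is a product of linear forms $c-\zeta\ell_k$, where $\zeta$ runs over the $q$th roots of $-t$. Since $c^{qJ}$ annihilates the adjoined state,
\begin{equation}
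\lim_{t\to0}\frac1t\prod_{k=1}^J\left(c^q+t\ell_k^q\right)\psi\otimes\ket{q(J-1),0}
=\sqrt{[q(J-1)]!}\;H\psi\otimes\ket{0,0}.
\label{S:H}
\end{equation}
Thus $H\psi\otimes\ket{0,0}$ is reachable. The same holds for polynomials in the $R$ modes.

Now set aside some source pairs, in the state $\Psi_0$. Let $F_0,\dots,F_{d-1}$ be homogeneous polynomials of a common degree in their $L$ modes, and $G_0,\dots,G_{d-1}$ likewise in their $R$ modes. From $2d$ further pairs, prepare one atom in each signal mode $x_i$ and $y_j$, with all partner modes empty. Apply Eq.~\eqref{S:H} with
\begin{equation}
H_L=\sum_iF_i\prod_{k\ne i}x_k,\qquad H_R=\sum_jG_j\prod_{l\ne j}y_l .
\end{equation}
Omitting empty modes, we obtain the reachable vector
\begin{equation}
\Xi=\sum_{i,j}F_iG_j\Psi_0\otimes x_i^\dagger y_j^\dagger\ket0 .
\label{S:Xi}
\end{equation}
It has exactly one signal atom in each arm. The unnormalised state of these two atoms is
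\begin{equation}
\bra{ij}\sigma\ket{kl}=\av{(F_kG_l)^\dagger F_iG_j}_{\Psi_0}.
\label{S:sigma}
\end{equation}

\section{Choice of filter}

Write $\ket{I_D}=\sum_{s=0}^{D-1}\ket{ss}$. For a quartet $(a_0,b_0,a_1,b_1)$, Wick's theorem gives
\begin{equation}
\av{a_k^\dagger b_l^\dagger a_ib_j}=w^2\bra{ij}W\ket{kl},\qquad W=\ket{I_2}\bra{I_2}+\mu^2I .
\end{equation}
This is the Werner state \cite{Caminati} that underlies Eq.~\eqref{eq:A}.

Let $\Psi_0$ consist of $m$ quartets and put $D=2^m\ge d$. For a bit string $s$, define $a_s=\prod_{r=1}^ma^{(r)}_{s_r}$, and define $b_s$ likewise. Given a $D\times D$ unitary $U$, choose
\begin{equation}
F_i=\sum_sU_{is}a_s,\qquad G_j=\sum_sU^*_{js}b_s\qquad(0\le i,j<d).
\end{equation}
Up to the factor $w^{2m}$, Eq.~\eqref{S:sigma} is the restriction $\sigma_U$ of $(U\otimes U^*)W^{\otimes m}(U\otimes U^*)^\dagger$ to $\mathbb C^d\otimes\mathbb C^d$. It is positive definite.

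Before restriction, the Haar average over $U$ has the form $\alpha\ket{I_D}\bra{I_D}+\beta I$ \cite{HH}. Averaging preserves the expectation value in $\ket{I_D}$ and the trace, so
\begin{equation}
\alpha D^2+\beta D=X\equiv(4+2\mu^2)^m,\qquad \alpha D+\beta D^2=Y\equiv(2+4\mu^2)^m .
\end{equation}
For $\mu<1$ we have $X>Y$, and hence $\beta/\alpha=(YD-X)/(XD-Y)\le Y/X$.

The mean of $\Tr\sigma_U$ is $\alpha d+\beta d^2$. The mean of $\Tr\sigma_U-\bra{B_d}\sigma_U\ket{B_d}$ is $\beta(d^2-1)$. For some $U$ the ratio of these two quantities is at most the ratio of their means, which gives
\begin{equation}
1-\frac{\bra{B_d}\sigma_U\ket{B_d}}{\Tr\sigma_U}\le d\,\frac YX=d\left(\frac{g+1}{2g-1}\right)^m .
\label{S:fid}
\end{equation}
The right side tends to zero with $m$ because $g>2$.

\section{Removing the phase reference}

A constant term in a herald would normally require a local oscillator. We replace it by one more source pair $(c,c')$, with $c$ in $L$. Applying the heralds $c^Kc'^K$ to this pair gives the normalised state
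\begin{equation}
\omega_K=\sum_{l\ge0}r_l\ket{l,l},\qquad r_l\propto\mu^l\frac{(l+K)!}{l!},\qquad
\frac{r_{l+1}}{r_l}=\mu+(1-\mu)\frac{z^2}{l+1},
\label{S:r}
\end{equation}
where $z^2=K\mu/(1-\mu)$. We claim that, for fixed $p,q,p',q'$,
\begin{equation}
\lim_{K\to\infty}\frac{\langle c^{p'}c'^{q'}\omega_K|c^pc'^q\omega_K\rangle}{z^{p+q+p'+q'}}=\delta_{p-q,\,p'-q'} .
\label{S:mom}
\end{equation}

The numerator vanishes unless $p-q=p'-q'$. In that case it is a sum over $l$ of $r_lr_{l+p'-p}$ times the square root of a product of $p+q+p'+q'$ factors, each equal to $l+O(1)$. Fix a small $\xi>0$. By Eq.~\eqref{S:r}, $r_l$ decays geometrically away from the window $|l-z^2|\le\xi z^2/2$, at a rate independent of large $K$. Terms with $|l-z^2|>\xi z^2$ therefore contribute an amount exponentially small in $K$. In the other terms, $r_{l+p'-p}/r_l=1+O(\xi)$ and each factor is $z^2[1+O(\xi)]$. Since $\sum_lr_l^2=1$, letting $K\to\infty$ and then $\xi\to0$ proves Eq.~\eqref{S:mom}.

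The limiting moments are those of $c/z=e^{i\theta}$ and $c'/z=e^{-i\theta}$ with $\theta$ uniformly distributed. Given affine heralds $h_L,h_R$, multiply each constant term by $c/z$ in $L$ and by $c'/z$ in $R$, and include the heralds $c^Kc'^K$. Every factor is now linear and local. For fixed $\theta$, the new heralds produce, up to an overall phase,
\begin{equation}
h_L(e^{-i\theta}a)\,h_R(e^{i\theta}b)\ket\Psi=V_\theta\,h_Lh_R\ket\Psi,\qquad V_\theta=e^{i\theta(\hat n_L-\hat n_R)},
\end{equation}
because $V_\theta\ket\Psi=\ket\Psi$. As $K\to\infty$, they therefore reproduce the expectation value of every polynomial observable of the original modes that commutes with $V_\theta$.

These observables include $x_k^\dagger y_l^\dagger x_iy_j$, $(\hat n_x-1)^2$ and $(\hat n_y-1)^2$, where $\hat n_x$ and $\hat n_y$ count the signal atoms. Since $\Xi$ is reachable and nonzero, there is a sequence of finite, linear, local heralds for which the normalised states $h\ket\Psi$ satisfy
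\begin{equation}
\av{x_k^\dagger y_l^\dagger x_iy_j}\to\frac{\bra{ij}\sigma_U\ket{kl}}{\Tr\sigma_U},\qquad
\av{(\hat n_x-1)^2+(\hat n_y-1)^2}\to0 .
\label{S:lim}
\end{equation}
Choose $m$ so that Eq.~\eqref{S:fid} is at most $\epsilon/2$. A sufficiently late member of the sequence then satisfies Eq.~\eqref{eq:main}.

For the converse, $g\le2$ means $w^2\le n_an_b$. The source then has a nonnegative Glauber--Sudarshan $P$ function, so normally ordered moments are averages over classical amplitudes. Equation~\eqref{eq:rho} becomes
\begin{equation}
\rho\propto\mathbb E\left[\,|h|^2\,\ket x\bra x\otimes\ket y\bra y\,\right],
\label{S:sep}
\end{equation}
with $\ket x=\sum_ix_i\ket i$ and $\ket y=\sum_jy_j\ket j$. This state is separable, so $S\le2$. The two settings in $\mathcal C$ measure orthogonal Bloch components in each arm, so the Cauchy--Schwarz inequality gives $\mathcal C\le1$.

\section{Test without fair sampling}

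We use the following theorem of Massar \cite{Massar}. For every $\eta>0$ there are a dimension $d$ and finite sets of orthonormal bases with this property: if $\ket{B_d}$ is measured in these bases, and each side registers its result independently with probability $\eta$, then the statistics, including the null results, have no LHV model. The local correlations form a closed polytope, so all sufficiently close statistics also violate a Bell inequality.

By Eq.~\eqref{S:lim}, the probability $p_{11}$ of one signal atom per arm tends to $1$. The matrix $\av{x_k^\dagger y_l^\dagger x_iy_j}$ equals the corresponding block of the signal state plus a positive remainder. The remainder has trace $\av{\hat n_x\hat n_y}-p_{11}\to0$. Thus we can fix $h$ so that the signal state of $h\ket\Psi$ is as close to $\ket{B_d}$ in trace norm as we wish.

Let the $N'$ herald forms $\ell_k$ be the rows of a matrix $\Lambda$. Tap them with amplitude $\tau$, so that the transmitted amplitudes are multiplied by $T=(I-\tau^2\Lambda^\dagger\Lambda)^{1/2}$. This operation does not mix the arms. Exactly one atom in each herald port leaves the vector $\tau^{N'}\hat T h\ket\Psi$, where $\hat T$ is the second quantisation of $T$, as one checks on coherent states. The operator $\hat T$ tends strongly to the identity as $\tau\to0$. The probability that all herald ports are occupied, some by more than one atom, is at most
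\begin{equation}
\sum_k\Big\langle(\hat n_k-1)\prod_r\hat n_r\Big\rangle=\tau^{2N'+2}\sum_k\|\ell_kh\Psi\|^2 .
\end{equation}
All heralds therefore click with probability $(\eta\tau^2)^{N'}[\|h\Psi\|^2+o(1)]$, and the conditional state tends to the normalised $h\ket\Psi$.

After the heralds are read, each arm chooses a basis and implements it with a passive $d$-port interferometer. Anything other than a single click is recorded as a null result. Unequal efficiencies are equalised by ignoring clicks at random in the better arm. The statistics then approach those of Massar's theorem. The heralds precede the settings, so conditioning on them only changes the distribution of the hidden variable in an LHV model. No such model exists.

\section{Order of the coincidences}

\subsection*{Lower bound}

Rescale the modes so that $\av{ab}=1$ and $\av{a^\dagger a}=\av{b^\dagger b}=\mu$. The normally ordered generating function is
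\begin{equation}
\big\langle e^{\bar u'\cdot a^\dagger+\bar v'\cdot b^\dagger}e^{u\cdot a+v\cdot b}\big\rangle
=\sum_{k\ge0}\mu^k\,e^{\bar u'\cdot\bar v'}\,\frac{(\bar u'\cdot u+\bar v'\cdot v)^k}{k!}\,e^{u\cdot v}.
\end{equation}
The coefficient of $\mu^k$ is a positive semidefinite kernel that vanishes to order $k$ at $u=v=0$. For any polynomial $F$ of degree at most $N$ in the annihilation operators, it follows that
\begin{equation}
\av{F^\dagger F}_\mu=\sum_{k=0}^N\mu^kR_k(F),
\end{equation}
with $R_k(F)\ge0$ independent of $\mu$. For $\mu<1$ this gives
\begin{equation}
\mu^N\av{F^\dagger F}_1\le\av{F^\dagger F}_\mu\le\av{F^\dagger F}_1 .
\end{equation}
At $\mu=1$ the moments are classical, with $a_i=b_i^*$ standard complex Gaussian variables.

Take $F=h\sum_{ij}\gamma_{ij}x_iy_j$ with arbitrary coefficients. The unnormalised matrices in Eq.~\eqref{eq:rho} then obey $\mu^N\tilde\rho_1\le\tilde\rho_\mu\le\tilde\rho_1$, and $\tilde\rho_1$ is separable by Eq.~\eqref{S:sep}. Normalising gives $\rho\ge\mu^N\tilde\rho_1/\Tr\tilde\rho_1$. Hence
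\begin{equation}
\rho=\mu^N\rho_{\rm sep}+(1-\mu^N)\rho'
\end{equation}
for some state $\rho'$. The first term has $S\le2$ and $\mathcal C\le1$, and the second has $S\le2\sqrt2$ and $\mathcal C\le2$. This proves Eq.~\eqref{eq:bound}. We did not assume that $h$ is local or homogeneous.

\subsection*{Attainability with shared heralds}

Let $\bar n\ge1$, and allow affine heralds that mix the arms. Use one quartet, with $x_i=a_i$ and $y_j=b_j$. Write $a_0,b_0=(c_1\pm ic_2)/\sqrt2$ and $a_1,b_1=(c_3\pm ic_4)/\sqrt2$. Each $c_k$ is then independently in the normalised state $\psi_\mu\propto e^{\mu c^{\dagger2}/2}\ket0$.

Apply the same even polynomial of degree at most $K$ to each $c_k$, so that $N\le4K+2$. In the resulting single-mode state put $n_c=\av{c^\dagger c}$, $w_c=|\av{c^2}|$ and $\Delta=\av{c^{\dagger2}c^2}-w_c^2$. Before normalisation, $\rho$ has diagonal entries $w_c^2+\Delta/2$ for $00$ and $11$, and $n_c^2$ for $01$ and $10$. The coherence between $00$ and $11$ is $w_c^2$. Therefore
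\begin{equation}
1-\bra{B_2}\rho\ket{B_2}\le\frac{\Delta+4n_c^2}{4w_c^2}.
\label{S:inf}
\end{equation}

The mode $u=(c-\mu c^\dagger)/\sqrt{1-\mu^2}$ annihilates $\psi_\mu$, and $c\propto u+\mu u^\dagger$. Our polynomials thus produce every even superposition of eigenstates of $\hat k=u^\dagger u$ with eigenvalue at most $K$.

We aim at a dim state $\psi_\theta$ with $0<\theta\le1/2$. It is annihilated by
\begin{equation}
v=\frac{c-\theta c^\dagger}{\sqrt{1-\theta^2}}=\frac{u+\nu u^\dagger}{\sqrt{1-\nu^2}},\qquad \nu=\frac{\mu-\theta}{1-\mu\theta}\in(0,\mu).
\end{equation}
In $\psi_\theta$, successive even values of $\hat k$ have probability ratio at most $\nu^2$. Hence $\Pr(\hat k\ge y)\le\mu^y$ for $y\ge0$.

Fix a smooth function with values in $[0,1]$ that equals $1$ below $1/2$ and $0$ above $1$. Let $f(k)$ be its value at $k/K$, and prepare $\chi=f(\hat k)\psi_\theta$. Using $u\psi_\theta=-\nu u^\dagger\psi_\theta$, we find
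\begin{align}
v\chi&=\frac{1}{\sqrt{1-\nu^2}}\,u\left[f(\hat k)-f(\hat k-2)\right]\psi_\theta,\\
v^2\chi&=\frac{-\nu}{1-\nu^2}\left[(\hat k+1)f(\hat k+2)-(2\hat k+1)f(\hat k)+\hat kf(\hat k-2)\right]\psi_\theta .
\end{align}
Both brackets are $O(1/K)$ and vanish outside $K/2-2\le\hat k\le K+2$. Here and below the implied constants are absolute.

Choose $K=\lceil64(\bar n+1)\ln(1/\theta)\rceil$. Then $(1-\nu^2)^{-1}\le\bar n+1\le K$ and $K/2-2\ge K/4$. Since $\mu^2\le e^{-1/(\bar n+1)}$,
\begin{equation}
\|v^\dagger v\chi\|^2=\|v^2\chi\|^2+\|v\chi\|^2=O(\mu^{K/4})=O(\theta^8),\qquad \|\chi\|^2=1-O(\theta^8).
\end{equation}
The part $\chi_\perp$ of $\chi$ orthogonal to $\psi_\theta$ therefore obeys $\|(v^\dagger v+1)\chi_\perp\|=O(\theta^4)$. Because $c=(v+\theta v^\dagger)/\sqrt{1-\theta^2}$, the quantities $n_c$, $w_c$ and $\Delta$ differ by $O(\theta^4)$ from their values in $\psi_\theta$. Those values are $\theta^2/(1-\theta^2)$, $\theta/(1-\theta^2)$ and $2\theta^4/(1-\theta^2)^2$.

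For small $\theta$, Eq.~\eqref{S:inf} is thus $O(\theta^2)$. Taking $\theta$ to be a small constant times $\sqrt\epsilon$ gives $S\ge2\sqrt2-\epsilon$ with $N=O(\bar n\ln(1/\epsilon))$.

\section{Four-atom test}

Take one quartet. For an orthonormal basis $\gamma^\pm$ of $\mathbb C^2$, put $F_\pm=\gamma_0^\pm a_0^2+\gamma_1^\pm a_1^2$. Each of these binary quadratic forms is a product of two linear forms. Send the four factors to four ports with a common amplitude $\tau$. The outcome $\pm$ is a coincidence between the two ports belonging to $F_\pm$. The total rate is proportional to
\begin{equation}
F_+^\dagger F_++F_-^\dagger F_-=a_0^{\dagger2}a_0^2+a_1^{\dagger2}a_1^2 ,
\end{equation}
which is independent of the basis, as fair sampling requires. Do the same in $R$.

The normalised four-atom correlations are the Born probabilities of $\bra{ij}\rho\ket{kl}\propto\av{a_k^{\dagger2}b_l^{\dagger2}a_i^2b_j^2}$. In the rescaled units of Sec.~VI, Wick's theorem gives
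\begin{equation}
\av{a^{\dagger2}b^{\dagger2}a^2b^2}=4(1+4\mu^2+\mu^4),\qquad \av{a^2b^2}=2,\qquad \av{a^{\dagger2}a^2}=\av{b^{\dagger2}b^2}=2\mu^2 .
\end{equation}
Up to normalisation, the populations of $00$ and $11$ are $1+4\mu^2+\mu^4$, and those of $01$ and $10$ are $\mu^4$. The coherence between $00$ and $11$ is $1$, and all other entries vanish. Hence
\begin{equation}
T_z\equiv\av{\sigma_z\otimes\sigma_z}=\frac{1+4\mu^2}{1+4\mu^2+2\mu^4},\qquad
T_x\equiv\av{\sigma_x\otimes\sigma_x}=\frac{1}{1+4\mu^2+2\mu^4}.
\end{equation}
Measure $\sigma_z$ or $\sigma_x$ in $L$, and $(T_z\sigma_z\pm T_x\sigma_x)/\sqrt{T_z^2+T_x^2}$ in $R$. Then $S=2\sqrt{T_z^2+T_x^2}$, which is Eq.~\eqref{eq:S4}. It exceeds $2$ exactly when
\begin{equation}
4\mu^4(1+4\mu^2+\mu^4)<1 .
\end{equation}
Equality holds at $\mu^2\approx0.323$, corresponding to $g\approx4.10$ and $\bar n\approx0.477$.

\end{document}
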